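\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{co}[teor]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ov}{\overline}

\title{\bf Short Proofs for a Family of Rational Perturbations of the Doubling Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Canela, Fagella and Garijo on the
connectivity of the Julia sets of the Blaschke products $B_a(z)=z^3\frac{z-a}{1-\bar az}$.
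It rests on the theorems of Gauss--Lucas and Montel, and uses neither Sullivan's theorem
nor the classification of Fatou components. It also extends to the parameters $1<|a|<2$,
which they left open. In parameter space, we reprove their results on polynomial-like
restrictions and on disjoint hyperbolic components, the latter without quasiconformal maps.

\medskip
\noindent\textit{Keywords: holomorphic dynamics, Blaschke products, connected Julia sets,
multiplier map.}
\end{abstract}

\section{Introduction}

The iterates of a rational map $f$ of degree at least $2$ are normal on a largest open
subset of the sphere $\sph$, the \textit{Fatou set}. Its complement is the \textit{Julia
set} $\J(f)$, which is connected exactly when all Fatou components are simply connected.
One usually checks this by using Sullivan's theorem to reduce to periodic components and
their preimages, and then examining each type of periodic component in turn.

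In this paper we take a more direct route for the Blaschke products
$$B_a(z)=z^3\frac{z-a}{1-\bar az},\qquad a\in\C,$$
studied by J.~Canela, N.~Fagella and A.~Garijo \cite{CFG}. Both $0$ and $\infty$ are
superattracting fixed points. We write $A(0)$, $A(\infty)$ for their basins and $A^*(0)$,
$A^*(\infty)$ for their immediate basins. When $|a|>1$ there are two more critical points
$c_\pm$, counted with multiplicity, with $|c_-|\le1\le|c_+|$. Of the three lettered
theorems of \cite{CFG}, our main subject is the first.

\begin{thmA}
The following hold for the maps $B_a$.
\begin{enumerate}[(a)]
\item For $|a|\le1$, the Julia set is the unit circle $\T$.
\item For $|a|>1$, the components of $A(0)$ and $A(\infty)$ are all simply connected if
and only if $c_+\notin A^*(\infty)$.
\item For $|a|\ge2$, all other Fatou components are simply connected.
\end{enumerate}
Hence, for $|a|\ge2$, the set $\J(B_a)$ is connected if and only if
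$c_+\notin A^*(\infty)$.
\end{thmA}

The difficulty lies in (c). Its proof in \cite{CFG} follows the scheme above. Herman rings
are excluded with the help of a theorem of Shishikura, and attracting and parabolic basins
are analysed in local coordinates, according to the number of critical points they contain.
The same scheme is used for a related family in \cite{CCV}.

We observe instead that (c) says that the compact set $\J(B_a)\cup A(0)\cup A(\infty)$ is
connected. By Montel's theorem it suffices to join the two poles of $B_a$ inside this set,
and the closures of three Fatou components do so. Reducing connectivity to the position of
the poles is a known device for root-finding maps, where $\infty$ lies in the Julia set
(see \cite{BFJK,CGJ}). Our contribution is to apply it to this larger set and to find the
chain joining the poles. One more lemma covers the remaining parameters. The connectivity
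statement below was expected in \cite[Section 4.1]{CFG}, and we know of no earlier proof.

\begin{thmAp}
Statement (c) also holds for $1<|a|<2$, and $\J(B_a)$ is connected for all these parameters.
\end{thmAp}

We also reprove the other two theorems of \cite{CFG}, which concern the parameter plane.
A parameter with $|a|>2$ is \textit{swapping} if the orbit of $c_+$ enters the unit disk
$\D$. It is \textit{bitransitive} if $c_+$ and $c_-$ lie in different components of the
immediate basin of one cycle, and \textit{disjoint} if they are attracted by two different
cycles other than $0$ and $\infty$.

\begin{thmB}
Suppose that $a_0$ is swapping and that $B_{a_0}$ has an attracting or parabolic cycle of
period $p>1$. Then $p$ has a divisor $p_0>1$ such that, for all $a$ near $a_0$, the map
$B_a^{p_0}$ has a polynomial-like restriction whose domain contains $c_+$. This restriction
is hybrid equivalent to some $z^2+c$ or to some $(z^2+\bar c)^2+c$. The second case occurs
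whenever $a_0$ is bitransitive.
\end{thmB}

Here we claim no real simplification. We keep the pullback construction of \cite{CFG} and
J.~Milnor's idea of composing with a reflection \cite{Mi2}, and arrange them so that a
single first return map gives both cases and the divisibility of $p$.

A \textit{hyperbolic component} is a component of the set of parameters for which all
critical orbits tend to attracting cycles. On such a component, let $\Lambda(a)$ be the
multiplier of the cycle which attracts $c_+$.

\begin{thmC}
If $H\subset\{|a|>2\}$ is a hyperbolic component of disjoint parameters, then
$\Lambda:H\to\D$ is a homeomorphism, and in fact a real-analytic diffeomorphism.
\end{thmC}

The proof in \cite{CFG} is by surgery. It needs the basins to be Jordan domains, which is
deduced from Theorem B, a second surgery, and theorems of Petersen and of Roesch and Yin.
We show directly that $\Lambda$ is proper and has no critical points, using a simple form
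of the infinitesimal pullback argument of A.~Avila, M.~Lyubich and W.~de~Melo \cite{ALM}.
For general results on multipliers as local coordinates, see G.~Levin \cite{Le}.

Section \ref{tools} lists the classical facts that we use. Theorems A and A$'$ are proved in
Section \ref{dyn}, and Theorems B and C in Section \ref{par}. No result of \cite{CFG} is
assumed, and the proofs of Theorems A, B and C are independent of one another.

\section{Preliminaries and tools}\label{tools}

Only the first two items are needed for Theorems A and A$'$.

\subsubsection*{The Riemann--Hurwitz formula}

By a \textit{disk} we mean a simply connected domain other than $\sph$. Let $f$ be a
nonconstant rational map, $V$ a disk and $U$ a component of $f^{-1}(V)$. Then $f:U\to V$ is
proper, of some degree $k$. If $U$ contains $r$ critical points, counted with multiplicity,
its Euler characteristic is $k-r$ (see \cite[Section 5.4]{Be}). Thus
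\begin{equation}\label{RH}
r\ge k-1,\quad\text{with equality if and only if $U$ is a disk.}
\end{equation}
A critical point of multiplicity $r$ forces $k\ge r+1$. This gives the following familiar
consequence, also used in \cite{CFG}.

\begin{co}\label{one}
If $U$ contains at most one critical point, of any multiplicity, then $U$ is a disk.
\end{co}

\subsubsection*{Continua}

A compact subset of $\sph$ is connected if and only if all components of its complement are
simply connected \cite[Section 5.1]{Be}. If $X$ is compact and connected, a nonconstant
rational map $f$ sends each component of $f^{-1}(X)$ onto $X$ \cite[Lemma 5.7.2]{Be}.

\subsubsection*{Basins and critical points}

The immediate basin of an attracting or parabolic cycle contains a critical point. If the
cycle is attracting with nonzero multiplier, it contains one with infinite orbit (see
\cite[Lemma 8.5, Theorems 8.6 and 10.15]{Mi1}).

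\subsubsection*{Polynomial and antipolynomial-like mappings}

A proper holomorphic (resp.\ antiholomorphic) map $U\to V$ between bounded disks with
$\ov U\subset V$ is called \textit{polynomial-like} (resp.\ \textit{antipolynomial-like}).
A \textit{hybrid equivalence} is a quasiconformal conjugacy, defined near the set of points
which never leave $U$, whose $\bar\partial$-derivative vanishes almost everywhere on that
set. By the Straightening Theorem, such a map of degree $2$ is hybrid equivalent to some
$z^2+c$ (resp.\ $\bar z^2+c$). See \cite{DH} and \cite[Theorem 2.1]{HS}.

\section{Dynamical plane of the Blaschke family}\label{dyn}

Write $B=B_a$, $\E=\sph\setminus\ov\D$ and $\I(z)=1/\bar z$. The map $B$ preserves $\T$ and
commutes with $\I$. If $|a|\le1$, then $|B(z)|\le|z|^3$ on $\D$ and $|B(z)|\ge|z|^3$ on
$\E$. So $\D=A(0)$ and $\E=A(\infty)$, which is Theorem A(a).

From now on $|a|>1$. Then $B$ has degree $4$, with a triple pole at $\infty$ and a simple
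pole at $1/\bar a\in\D$. The points $c_\pm$ are the zeros of
\begin{equation}\label{delta}
\delta(z)=\frac{zB'(z)}{B(z)}=3+\frac{z}{z-a}+\frac{\bar az}{1-\bar az},
\end{equation}
namely
$$c_\pm=\frac{2+|a|^2\pm\sqrt{(|a|^2-1)(|a|^2-4)}}{3\bar a}.$$
They lie on $\T$ if $|a|\le2$. Otherwise $c_+\in\E$ and $c_-=\I(c_+)$. On the circle,
\begin{equation}\label{circle}
\delta(z)=3-\frac{|a|^2-1}{|z-a|^2}\ \ge\ 3-\frac{|a|+1}{|a|-1}\qquad(z\in\T).
\end{equation}
Locally, $B$ preserves the two sides of $\T$ where $\delta>0$, and exchanges them on
$$\Sigma=\{z\in\T:\delta(z)<0\}.$$
By \eqref{circle}, $\Sigma$ is empty when $|a|\ge2$.

\subsection{Connectivity of the Julia set: proof of Theorem A}

Put $W=A^*(\infty)$, so that $\I(W)=A^*(0)$. Every component of $B^{-1}(W)$ contains a pole
and misses the invariant circle $\T$. Hence
\begin{equation}\label{W}
B^{-1}(W)=W\cup W',\qquad \infty\in W\subset\E,\qquad 1/\bar a\in W'\subset\D,
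\end{equation}
where $B:W\to W$ has degree $3$ and $B:W'\to W$ is conformal.

Statement (b) is the usual count of critical points.

\begin{proof}[Proof of Theorem A(b)]
If $W$ is a disk, then by \eqref{RH} it contains no critical point besides the double one
at $\infty$, so $c_+\notin W$. Conversely, let $c_+\notin W$. Take a small round disk $W_0$
about $\infty$ with $B(W_0)\subset W_0$, and let $W_{n+1}$ be the component of
$B^{-1}(W_n)$ containing $\infty$. By Corollary \ref{one} the $W_n$ are disks, and so is
their increasing union $W$. Any other component of $A(\infty)$ misses
$\T\cup\{0,\infty\}$, so it contains at most one critical point. It is therefore a disk, by
Corollary \ref{one} and induction on the time it takes to reach $W$. Finally,
$A(0)=\I(A(\infty))$.
\end{proof}

For (c) we show that $\ov W$ touches $\ov{\I(W)}$, which in turn touches $\ov{W'}$.

\begin{lemma}\label{touch}
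The set $K=\ov W\cap\T$ is not empty.
\end{lemma}

\begin{proof}
The preimages of a point $w\in W\setminus\{\infty\}$ are the roots of
$$z^4-az^3+\bar awz-w.$$
The second derivative of this polynomial vanishes at $0$. By the Gauss--Lucas theorem, $0$
lies in the convex hull of the roots, so some root $z$ has $\operatorname{Re}(\bar az)\le0$.
The identity
$$|z|^2|z-a|^2-|1-\bar az|^2=(|z|^2-1)\bigl(|z|^2+1-2\operatorname{Re}(\bar az)\bigr)$$
then shows that $|B(z)|-|z|^2$ has the sign of $|z|-1$. Since $|B(z)|=|w|>1$, we get
$1<|z|<|w|^{1/2}$, and $z\in W$ by \eqref{W}. Repeating this, we find points of $W$ whose
moduli tend to $1$.
\end{proof}

\begin{lemma}\label{back}
If $\xi\in\T\setminus\Sigma$ and $B(\xi)\in K$, then $\xi\in K$.
\end{lemma}

\begin{proof}
Take $w\in W$ close to $B(\xi)$. If $\delta(\xi)>0$, then $w$ has a preimage close to $\xi$
in $\E$. If $\delta(\xi)=0$, it has at least two preimages close to $\xi$, and at most one
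of them is in $W'$. In both cases \eqref{W} gives a point of $W$ close to $\xi$.
\end{proof}

\begin{propo}\label{conn}
If $K\not\subset B(\Sigma)$, then $Y=\J(B)\cup A(0)\cup A(\infty)$ is connected.
\end{propo}

\begin{proof}
Choose $\zeta\in K\setminus B(\Sigma)$ and $\xi\in\ov{W'}$ with $B(\xi)=\zeta$. By symmetry,
$K\subset\ov{\I(W)}$. As $B$ is open, $\xi$ lies in the closure of
$B^{-1}(\I(W))=\I(W)\cup\I(W')$. If $\xi\in\ov{\I(W')}$, then $\xi\in\ov\D\cap\ov\E=\T$,
and $\xi\in K$ by Lemma \ref{back}. So $\xi\in\ov{\I(W)}$ in either case. Therefore
$$\ov W\cup\ov{\I(W)}\cup\ov{W'}$$
is a connected subset of $Y$ which contains both poles. Let $X$ be the component of the
compact, completely invariant set $Y$ containing it.

Each component of $B^{-1}(X)$ lies in $Y$ and maps onto $X$. It thus contains a pole, and
so lies in $X$. It follows that $B$ maps the open set $\sph\setminus X$ into itself, and
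Montel's theorem gives $\J(B)\subset X$. Every component of $A(0)\cup A(\infty)$ has its
boundary in $\J(B)$, so it also lies in $X$. Hence $X=Y$.
\end{proof}

If $|a|\ge2$, then $\Sigma$ is empty and $K$ is not, so $Y$ is connected. The Fatou
components in (c) are the components of $\sph\setminus Y$, and are therefore simply
connected. The last assertion of Theorem A follows from (b) and (c), and the proof is
complete.\qed

\subsection{Critical points on the circle: proof of Theorem A$'$}

For $1<|a|<2$ we have $c_+\in\T$, so $c_+\notin W$. By Theorem A(b) and Proposition
\ref{conn}, Theorem A$'$ reduces to the following lemma.

\begin{lemma}
If $1<|a|<2$, then $K\not\subset B(\Sigma)$.
\end{lemma}

\begin{proof}
Write $B(e^{i\theta})=e^{if(\theta)}$ with $f$ smooth. By \eqref{circle}, $f'=3-P$, where
$P>0$ is the Poisson kernel of the point $1/\bar a$. Its integral over a period is $2\pi$.
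Let $\widetilde K=\{\theta:e^{i\theta}\in K\}$, and call the components of
$\mathbb R\setminus\widetilde K$ \textit{gaps}. We first note that
\begin{equation}\label{gap}
\text{if $(s,t)$ misses $\widetilde K$, then no $y\in\widetilde K$ satisfies $f(s)<y<f(t)$.}
\end{equation}
Indeed, the first $\theta\in(s,t)$ with $f(\theta)=y$ has $f'(\theta)\ge0$, so it would lie
in $\widetilde K$ by Lemma \ref{back}.

By \eqref{circle}, $\Sigma$ is an open arc. It misses $K$, because near $\Sigma$ the map
$B$ sends $\E$ into $\D$, whereas $B(W)=W$. Lift $\Sigma$ to an interval $(\alpha,\beta)$,
and let $(s_0,t_0)$ be the gap containing it. By Lemma \ref{touch} there is a longest gap
$(s,t)$, of length $\ell\le2\pi$. Put $m=2\pi-\int_{s_0}^{t_0}P\ge0$.

Suppose that $K\subset B(\Sigma)$. Then every $y\in\widetilde K$ is congruent modulo $2\pi$
to a point of $(f(\beta),f(\alpha))$, which rules out $f(\alpha)\le y\le f(\beta)+2\pi$.
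Applying \eqref{gap} to $(s_0,\alpha)$ and $(\beta,t_0)$, we see that $\widetilde K$ misses
the whole interval $(f(s_0),f(t_0)+2\pi)$. Hence
$$\ell\ge f(t_0)+2\pi-f(s_0)=3(t_0-s_0)+m.$$
So $\ell>m$, and $(s,t)$ is not a translate of $(s_0,t_0)$. The latter gives
$\int_s^tP\le m$. Now \eqref{gap} yields $\ell\ge f(t)-f(s)\ge3\ell-m>2\ell$, a
contradiction.
\end{proof}

\section{Parameter plane of the Blaschke family}\label{par}

In this section $|a|>2$. Thus $c_\pm$ are simple critical points and $\delta>0$ on $\T$.

\subsection{Swapping regions: proof of Theorem B}

Every component of $B^{-1}(\D)$ contains a zero of $B$ and misses $\T$. So
$\Omega=\E\cap B^{-1}(\D)$ is a disk containing $a$, mapped conformally onto $\D$. In
particular $c_+\notin\Omega$. Since $\delta>0$ on $\T$, we have $\ov\Omega\cap\T=\emptyset$.

\begin{lemma}\label{rep}
If $a$ is swapping, then every cycle in $\T$ is repelling.
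\end{lemma}

\begin{proof}
Let $O\subset\E$ be the finite part of the orbit of $c_+$ before it first enters $\D$. It
contains $v=B(c_+)$. Let $z_0\in\T$ have period $p$, and take a small round disk
$\Delta=\I(\Delta)$ containing $z_0$ and missing $O$.

Starting from $h_0=\mathrm{id}$, we construct branches $h_n$ of $B^{-n}$ on $\Delta$ along
the cycle, such that $B\circ h_{n+1}=h_n$, $h_n$ commutes with $\I$, and
$h_n(\Delta\cap\E)\subset\E$. Suppose $h_0,\dots,h_n$ are given. If $v\in h_n(\Delta)$, then
$v,\dots,B^n(v)$ all lie in $\E$, so $B^n(v)\in O\cap\Delta$, which is impossible. Thus
$h_n(\Delta)$ omits all the critical values $v,\I(v),0,\infty$, and $h_{n+1}$ exists. It
commutes with $\I$ by uniqueness. The connected set $h_{n+1}(\Delta\cap\E)$ misses $\T$, and
it lies in $\E$ because $\delta>0$.

The $h_n$ omit a forward invariant neighbourhood of $\infty$, so each of their Taylor
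coefficients at $z_0$ is bounded in $n$. The multiplier $\lambda$ of the cycle is a product
of values of $\delta$, hence positive. As $h_{kp}'(z_0)=\lambda^{-k}$, we get
$\lambda\ge1$. If $\lambda=1$, then $h_{kp}(z)=z+kb(z-z_0)^j+\cdots$ for some $b\ne0$ and
$j\ge2$, which is again impossible.
\end{proof}

We now fold the sphere along $\T$. For $z\in\ov\E$, let $F(z)$ be whichever of $B(z)$ and
$\I(B(z))$ lies in $\ov\E$. A \textit{piece of depth $n$} is a component of
$\E\setminus B^{-n}(\T)$. For instance, $\Omega$ is a piece of depth $1$. If two pieces
meet, the deeper one is contained in the other. On a piece of depth $n+j$, the map $F^j$
equals $B^j$ or $\I\circ B^j$, and sends it properly onto a piece of depth $n$.

\begin{proof}[Proof of Theorem B]
Let $B=B_{a_0}$. After reflecting the cycle if necessary, $c_+$ lies in a component $G$ of
its immediate basin. Let $z_0\in\ov G$ be a point of the cycle. By Lemma \ref{rep}, no
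point of the connected set $G\cup\{z_0\}$ ever lands on $\T$. So this set lies in a single
piece $P_n$ of each depth $n$. Put $Q=\bigcap_nP_n$.

We have $F^p(z_0)=z_0$, and the $F$-orbit of $z_0$ visits $\Omega$ because that of $c_+$
does. Choose $n$ with $F^{n-1}(z_0)\in\Omega$, and so large that every point of this finite
orbit which lies in $P_n$ lies in $Q$. Let $q$ be the first return time of $z_0$ to $P_n$,
and put
$$V=P_n,\qquad U=P_{n+q},\qquad R=F^q|_U.$$
Since $R(z_0)\in Q$, we have $R(P_{m+q})=P_m$ for all $m$. Thus $R:U\to V$ is proper and
$R(Q)\subset Q$. For $0<j<q$, the piece $F^j(U)$ is deeper than $V$ and not contained in it,
so it misses $V$. Hence $z_0$ returns to $V$ exactly at the multiples of $q$, and $q$
divides $p$. Moreover $q>1$, because $Q\subset P_1\ne\Omega$.

The pieces which $F$ eventually maps onto $\Omega$ are bounded, so they contain no critical
point other than $c_+$. By Corollary \ref{one} they are disks. This applies to $U$ and $V$.
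The only critical point of $R$ is the simple one at $c_+$, so $R$ has degree $2$. The map
$F^{n+q-1}$ sends $\ov U$ into $\ov\Omega$ and $\partial V$ into $\T$, whence
$\ov U\subset V$.

If $R=B^q$, put $p_0=q$. If $R=\I\circ B^q$, put $p_0=2q$. In the second case
$z_0=R^{p/q}(z_0)=\I^{p/q}(z_0)$, so $p_0$ again divides $p$. If $a_0$ is bitransitive, the
cycle equals its reflection, so $B^j(z_0)=\I(z_0)$ for some $j$. Then $F^j(z_0)=z_0$, so
$q$ divides $j$ and $R^{j/q}(z_0)\ne B^j(z_0)$. This forces the second case.

Finally, take a Jordan domain $V'$ with $\ov U\subset V'$ and $\ov{V'}\subset V$. For $a$
near $a_0$, let $R_a$ be $B_a^q$ or $\I\circ B_a^q$, according to the case. By the argument
principle, $R_a$ has a proper restriction $U_a\to V'$ of degree $2$, where $U_a\subset U$ is
a disk. This disk contains $c_+(a)$ and $R_a(c_+(a))$, since $R(c_+)$ and $R^2(c_+)$ lie in
$Q\subset V'$. In the first case, $R_a=B_a^{p_0}$ straightens to $z^2+c$. In the second,
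$R_a$ straightens to $\bar z^2+c$. Its second iterate
$B_a^{p_0}:U_a\cap R_a^{-1}(U_a)\to V'$ is then defined on a disk containing $c_+(a)$, and is
hybrid equivalent to $(z^2+\bar c)^2+c$.
\end{proof}

\subsection{Parametrizing hyperbolic components: proof of Theorem C}

For $a\in H$ there are four attracting cycles, and each basin contains exactly one of the
critical points $0,\infty,c_+,c_-$. The cycles have constant periods and move
real-analytically with $a$. By symmetry, their multipliers are $0,0,\Lambda,\ov\Lambda$.

\begin{lemma}\label{proper}
The map $\Lambda:H\to\D$ is proper.
\end{lemma}

\begin{proof}
If $|z|\ge2|a|$, then $|B_a(z)|\ge|z|^3/(4|a|)\ge2|z|$, so $z\in A(\infty)$. As
$a\to\infty$ we have $c_+\sim2a/3$ and $|B_a(c_+)|\sim4|a|^2/27$. Hence $H$ is bounded.

Let $a_n\in H$ tend to $a$, with $|\Lambda(a_n)|\le r<1$. Along a subsequence, the four
attracting cycles of $B_{a_n}$ converge to attracting cycles of $B_a$. The limits are
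distinct, because an attracting cycle has a neighbourhood which contains only one cycle of
each nearby map. So they attract all four critical points of $B_a$. Thus $B_a$ is
hyperbolic and $a\in H$.
\end{proof}

Now fix $a\in H$ and $\dot a\in\C$. A dot will denote the derivative at $t=0$ along the
real line of parameters $a+t\dot a$. For a vector field $X$ on the sphere, put
$$TX=\frac{X\circ B-\dot B}{B'}.$$
Away from the critical points this is again a vector field, independently of coordinates.
The equation $TX=X$ is the linearized conjugacy equation.

\begin{lemma}\label{field}
If $\dot\Lambda=0$, then the union $\mathcal A$ of the four basins carries a holomorphic
vector field $X$ which satisfies $TX=X$ and vanishes at $0$ and $\infty$.
\end{lemma}

\begin{proof}
Consider one of the cycles. Let $p$ be its period, $\lambda$ its multiplier and $c$ the
critical point in its basin. Take a point $z_0$ of the cycle, with $z_0=c$ if $\lambda=0$,
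and put $g=B^p$. By the chain rule, $T^pX=(X\circ g-\dot g)/g'$.

To solve $T^pX=X$ near $z_0$, translate the local coordinate so that the periodic point is
at $z=0$ for all $t$. This only changes $X$ by the constant $\dot z_0$. Now $\dot g(0)=0$
and $\dot g'(0)=\dot\lambda=0$. For the cycles $0$ and $\infty$, $g'$ has a double zero and
$\dot g=O(z^3)$. For the other two, $g'$ has at most a simple zero. Hence
$\dot g/g'=O(z^k)$, where $k=2$ if $\lambda\ne0$ and $k=1$ if $\lambda=0$. As $z\to0$,
$$\left|\frac{g(z)^k}{z^kg'(z)}\right|\ \longrightarrow\ |\lambda|,\ \tfrac12\ \text{ or }\ \tfrac13.$$
So, on a small disk, $T^p$ is a contraction of the space of holomorphic fields with finite
norm $\sup|X(z)/z^k|$. Its fixed point extends, by the rule $X=TX$, to a meromorphic field on
the basin. If $X$ is holomorphic at $c$, it has no poles at all. This settles the case
$\lambda=0$, including the vanishing at $0$ and $\infty$.

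If $\lambda\ne0$, the orbit of $c$ is infinite, so it neither returns to $c$ nor lands on
the cycle. In particular $X$ is holomorphic at $B(c)$. In a coordinate $u$ linearizing $g$
at $z_0$, the field $u\,\partial/\partial u$ is invariant. It extends to a meromorphic field
$Z$ on the basin with $Z=(Z\circ B)/B'$, and $Z$ has neither a zero nor a pole at $B(c)$.
Adding a multiple of $Z$ to $X$, we can arrange that $X(B(c))=\dot B(c)$. Since $c$ is a
simple critical point, $X=TX$ is then holomorphic at $c$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A proper local diffeomorphism is a covering, and $\D$ is simply connected. By Lemma
\ref{proper}, it is therefore enough to show that $\dot\Lambda=0$ implies $\dot a=0$.

Let $X$ be given by Lemma \ref{field}. Choose an open set $N$ containing the four cycles and
the four critical points, with $B(N)\subset N$ and $\ov N\subset\mathcal A$. (A high
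preimage of a small forward invariant neighbourhood of the cycles will do.) Let $X_0$ be a
smooth vector field with compact support in $\mathcal A$ which equals $X$ on $N$. By
induction, the fields $X_n=T^nX_0$ equal $X$ on $N$, are smooth on $\sph$, and satisfy
$$|\bar\partial X_n|=|\bar\partial X_0|\circ B^n.$$
These functions are uniformly bounded. They tend to $0$ pointwise, because every orbit
either ends up in $N$ or avoids $\mathcal A$.

The quotient $X_n(z)/z$ is a smooth function on $\sph$, whose value $\kappa$ at $\infty$ does
not depend on $n$. For finite $z\in N$, the Cauchy--Pompeiu formula gives
$$\frac{X(z)}z=\kappa+\frac1\pi\int_{\sph\setminus N}\frac{\bar\partial X_n(w)}{w(z-w)}\,dA(w).$$
The integral tends to $0$ by dominated convergence, so $X(z)=\kappa z$ on $N$. The equation
$TX=X$ becomes the identity of rational functions $\dot B/B=\kappa(1-\delta)$, that is,
$$-\frac{\dot a}{z-a}+\frac{\ov{\dot a}\,z}{1-\bar az}
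=-\kappa\left(2+\frac z{z-a}+\frac{\bar az}{1-\bar az}\right).$$
The residues at $z=a$ give $\dot a=\kappa a$, and the values at $z=0$ give
$\dot a=-2\kappa a$. Hence $\dot a=0$.
\end{proof}

\end{document}
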